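\documentclass[10pt,a4paper]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\allowdisplaybreaks
\def\F{\mathbb{F}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\emb}{emb}
\DeclareMathOperator{\inj}{inj}
\newcommand{\gs}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Anzahl theorems for subspaces with prescribed intersection and span:\\ classical forms in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For symplectic, hermitian and quadratic forms over any finite field, we count the pairs of subspaces for which the isometry classes of both subspaces, of their intersection and of their span are prescribed. We also count tuples of any length with prescribed members and span. De Boeck and Van de Voorde treated the case where the intersection is trivial and the span and one of the subspaces are non-singular, assuming odd characteristic for quadratic forms. As an application we find the best possible lower bounds for the proportion of pairs of even-dimensional non-degenerate subspaces of a quadratic space whose sum is direct and non-degenerate. Over $\F_2$ the minimum is $71/252$, which gives the optimal constant in a problem of Glasby, Niemeyer and Praeger.
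\end{abstract}

\section{Introduction}

An \emph{Anzahl theorem} gives the number of subspaces of a finite geometry that have some prescribed property. For a single subspace of a space with a classical form, these numbers are known for every isometry class; see Wan's book \cite{wan}. For two subspaces, the model is a result of Segre in which no form is present.

\begin{lemma}[{\cite[Section 170]{segre}}]
Exactly $q^{jk}\gs{n-j}{k}{q}$ subspaces of dimension $k$ meet a given $j$-space of $\F_q^n$ trivially.
\end{lemma}

Recognition algorithms for classical groups lead to a version with a form: which proportion $\rho$ of the pairs of non-degenerate subspaces has a sum that is direct and non-degenerate? Glasby, Niemeyer and Praeger proved bounds $\rho\geq1-c/q$ in \cite{gnp,gnp2}; see \cite{gnp3} for the related generation problem. For quadratic forms and even-dimensional subspaces they obtained $c=3.125$ if $q\geq4$ and $c=2.85$ if $q=3$, and they asked for a constant $c<2$ if $q=2$ \cite[Problem 1.2]{gnp2}. Glasby, Ihringer and Mattheus \cite{gim} obtained $c=3/2$ for all $q$ when the two dimensions are complementary.

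De Boeck and Van de Voorde then found exact formulae. Given any subspace $\pi$, they counted the \emph{non-singular} subspaces $\sigma$ such that $\pi\cap\sigma$ is \emph{trivial} and $\pi+\sigma$ is \emph{non-singular}. They did so for symplectic and hermitian forms in \cite{dv1}, and for quadratic forms in \emph{odd characteristic} in \cite{dv2}.

We remove these four restrictions. Theorem \ref{th:pairs} counts the pairs for which $\pi$, $\sigma$, $\pi\cap\sigma$ and $\pi+\sigma$ lie in arbitrary isometry classes, and Theorem \ref{th:tuples} counts tuples of any length with a prescribed span. In this generality the answers are multiple sums. They reduce to single sums in the setting of \cite{dv1} (Corollary \ref{cor:sh}) and in its analogue for even-dimensional subspaces of a quadratic space, for every $q$ (Theorem \ref{th:single}). Theorem \ref{th:charfree} shows that the formulae of \cite{dv2} for even-dimensional ambient spaces remain true for even $q$. Finally, Theorem \ref{th:bound} gives the exact infimum of $\rho$ for quadratic forms, for each $q$ and each codimension of the sum. As in \cite{gim,gnp2}, this last theorem concerns subspaces of even dimension. In odd dimensions we obtain the exact proportion but do not minimise it.

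The method is to count form-preserving maps into an auxiliary space. These numbers are polynomials in a parameter of that space, and they multiply when forms are glued together. Polynomials of this sort are familiar from local densities of quadratic forms \cite{kitaoka}. Ours are generating functions of the generalised Krawtchouk polynomials of Delsarte and Goethals \cite{dg} and of their hermitian analogues \cite{schmidtH}. The reduction of quadratic to alternating forms in Lemma \ref{lem:G} parallels Schmidt's description of the eigenvalues of the scheme of quadratic forms \cite{schmidtQ}. We prove directly what we need about these polynomials.

Section \ref{sec:prelim} contains the background and Section \ref{sec:general} the general counting theorems. Section \ref{sec:sh} specialises to symplectic and hermitian forms, and Section \ref{sec:quad} to quadratic forms.

\section{Preliminaries}\label{sec:prelim}

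\subsection{Forms}

Fix one of the three kinds of form. Put $\F=\F_{q^2}$ for hermitian forms and $\F=\F_q$ otherwise. A \emph{space} is a finite-dimensional $\F$-space with a possibly degenerate form of this kind. We write $f$ for the sesquilinear form; for a quadratic form $Q$ this is $f(v,w)=Q(v+w)-Q(v)-Q(w)$. A vector is \emph{singular} if $f(v,v)=0$, or $Q(v)=0$ in the quadratic case. The number $N_d$ of forms on $\F^d$ is $q^{d(d-1)/2}$, $q^{d^2}$ or $q^{d(d+1)/2}$ in the symplectic, hermitian and quadratic case respectively. Thus $N_{d+d'}=N_dN_{d'}|\F|^{dd'}$.

\begin{definition}
For a space $M$, let $\Rad M=\{v\mid f(v,M)=0\}$, and let $\rad M$ be the subspace of singular vectors of $\Rad M$. We call $M$ \emph{$i$-singular} if $\dim\rad M=i$, and then its \emph{rank} is $\dim M-i$. It is \emph{non-singular} if $\rad M=0$, and \emph{non-degenerate} if $\Rad M=0$.
\end{definition}

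The two radicals differ only for quadratic forms of odd rank with $q$ even. For a quadratic space $M$ with $q$ even, $\overline M$ denotes the symplectic space $(M,f)$.

We use the standard classification and Witt's theorem \cite{taylor,wan}. Every space is isometric to $H\perp\dots\perp H\perp M_{\rm an}\perp Z_i$, where $H$ is a hyperbolic plane, $Z_i$ is an $i$-space with the zero form, and $M_{\rm an}$ has no non-zero singular vector. Symplectic and hermitian spaces are classified by dimension and rank. For a quadratic space put $\eps(M)=1,0,-1$ if $\dim M_{\rm an}=0,1,2$ respectively. If $q$ is odd and $M_{\rm an}=\langle a\rangle$ carries the form $aX^2$, put $\lambda(M)=1$ if $a$ is a square and $\lambda(M)=-1$ if not. In all other cases put $\lambda(M)=0$. Quadratic spaces are classified by dimension, rank, $\eps$ and $\lambda$. Witt's theorem says that an isometry between subspaces of a non-degenerate space $U$ extends to an element of the isometry group $\Aut U$.

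A \emph{morphism} is a linear map preserving the form, and an \emph{embedding} is an injective morphism. Their numbers are $\hom(M,U)$ and $\emb(M,U)$. The kernel of a morphism lies in $\rad M$. Let $M^{(k)}$ be the quotient of an $i$-singular space $M$ by a $k$-subspace of $\rad M$. M\"obius inversion over the kernel gives
\begin{equation}\label{eq:mob}
\emb(M,U)=\sum_{k=0}^{i}\mu_{i,k}\hom(M^{(k)},U),\qquad \mu_{i,k}=(-1)^k|\F|^{\binom k2}\gs{i}{k}{|\F|}.
\end{equation}
The number of subspaces of $U$ isometric to $M$ is $\alpha(M,U)=\emb(M,U)/|\Aut M|$.

\begin{lemma}\label{lem:orbit}
Let $U$ be non-singular and $K\leq\Rad M$. The morphisms $\phi:M\to U$ with $\phi^{-1}(\Rad U)=K$, if there are any, form one orbit under $\Aut U$. Let $\emb_K(M,U)$ be their number. If $U$ is non-degenerate, it equals $\emb(M/K,U)$ for $K\leq\rad M$, and $0$ otherwise. If $U$ is degenerate, it equals $\emb(\overline M/K,\overline U/\Rad U)$.
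\end{lemma}
\begin{proof}
For non-degenerate $U$ this is Witt's theorem. Otherwise $q$ is even and $\Rad U$ is spanned by a vector $v_0$ with $Q(v_0)=1$. Take a morphism $\overline M\to\overline U/\Rad U$ and a linear lift $\phi_0:M\to U$. The quadratic form $Q_M-Q_U\circ\phi_0$ has zero polar form, so it is the square of a unique linear functional $\ell$. Hence $\phi_0+\ell v_0$ is the unique lift which is a morphism. In particular every isometry of $\overline U/\Rad U$ lifts to $U$, and we apply Witt's theorem to $\overline U/\Rad U$.
\end{proof}

\subsection{Some useful polynomials}

Put $b=-q$ in the hermitian case and $b=q^2$ otherwise. Write
\[
(z)_n=\prod_{l=0}^{n-1}(1-b^lz)=\sum_{s=0}^n(-1)^sb^{\binom s2}\gs{n}{s}{b}z^s .
\]
The polynomials $z^s(z)_{n-s}$, $0\leq s\leq n$, are a basis of the polynomials of degree at most $n$.

\begin{definition}
For $0\leq i\leq n$ and $c\neq0$, define a polynomial $F_i^{n,c}$ and a linear functional $\Lambda_i^{n,c}$ by
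\[
F_i^{n,c}(z)=\sum_{s=0}^i\gs{i}{s}{b}c^sz^s(z)_{n-s},\qquad
\Lambda_i^{n,c}\big(z^s(z)_{n-s}\big)=(-1)^{s-i}b^{\binom{s-i}2}\gs{s}{i}{b}c^{-s}.
\]
For $0\leq r\leq d$ we write $F_{d,r}$ and $\Lambda_{d,r}$ when the parameters are
\[
(n,c,i)=\begin{cases}\big(\lfloor d/2\rfloor,\ q^{2\lceil d/2\rceil-1},\ \lfloor d/2\rfloor-r/2\big)&\text{if $b=q^2$ and $r$ is even},\\ (d,\ -b^d,\ d-r)&\text{if } b=-q.\end{cases}
\]
\end{definition}

By Gaussian binomial inversion, $\Lambda_i^{n,c}(F^{n,c}_{i'})$ is $1$ if $i=i'$ and $0$ otherwise. Note that $F_0^{n,c}=(z)_n$.

\begin{lemma}\label{lem:rec}
If $b=q^2$, then
\[
F_{d+2,r+2}(z)=(1-z)F_{d,r}(bz),\qquad F_{d+1,r}(z)=q^dzF_{d,r}(z)+(1-z)F_{d,r}(bz).
\]
If $b=-q$, then
\[
F_{d+1,r+1}(z)=(1-z)F_{d,r}(bz),\qquad F_{d+1,r}(z)=q^{2d+1}z^2F_{d,r}(z)+(1-z)(1-bz)F_{d,r}(b^2z).
\]
\end{lemma}
\begin{proof}
Put $E_s=z^s(z)_{n-s}$ and $E'_s=z^s(z)_{n+1-s}$. Then $zE_s=E'_{s+1}$, $(1-z)E_s(bz)=b^sE'_s$ and $E_s=E'_s+b^{n-s}E'_{s+1}$. With $F=F_i^{n,c}$, these identities and Pascal's rule give
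\[
F_i^{n+1,bc}=(1-z)F(bz),\quad F_{i+1}^{n+1,c}=czF+(1-z)F(bz),\quad F_i^{n,bc}=b^nzF+(1-z)F(bz).
\]
The first of these gives the first claim for both values of $b$. For $b=q^2$, the other two give the second claim for odd and even $d$ respectively. Combining them yields
\[
F_{i+1}^{n+1,bc}=b^{n+1}cz^2F+b(c+b^n)z(1-z)F(bz)+(1-z)(1-bz)F(b^2z),
\]
which is the last claim when $b=-q$ and $c=-b^n$.
\end{proof}

\begin{lemma}\label{lem:Lambda}
For $r+m\leq n$ we have
\begin{align}
\Lambda_i^{n,c}(z^r)&=\sum_{s=\max\{i,r\}}^n(-1)^{s-i}b^{\binom{s-i}2}\gs{s}{i}{b}\gs{n-r}{s-r}{b}c^{-s},\label{eq:L1}\\
\Lambda_0^{n,c}\big(z^r(z)_m\big)&=(-1)^rb^{\binom r2}c^{-r}\prod_{l=r+m}^{n-1}(1-b^l/c).\label{eq:L2}
\end{align}
For every polynomial $g$ of degree at most $n$ and every $m\geq0$,
\begin{equation}\label{eq:L3}
\Lambda_0^{n+1,bc}(zg)=-\frac{\Lambda_0^{n,c}(g)}{bc},\qquad\Lambda_0^{n+m,b^mc}\big((z)_m\,g\big)=\Lambda_0^{n,c}\big(g(b^{-m}z)\big).
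\end{equation}
\end{lemma}
\begin{proof}
Induction on $n-r$, using $E_s=E'_s+b^{n-s}E'_{s+1}$, gives $z^r=\sum_s\gs{n-r}{s-r}{b}z^s(z)_{n-s}$. This proves \eqref{eq:L1}. Equation \eqref{eq:L2} holds by definition if $r+m=n$. It follows in general by downward induction on $r+m$, since $(z)_m=(z)_{m+1}+b^mz(z)_m$. Finally, \eqref{eq:L2} gives \eqref{eq:L3} for $g=z^r$.
\end{proof}

\section{The general case}\label{sec:general}

\subsection{Counting morphisms}

\begin{definition}
For a $d$-space $M$, define a function $G_M$ on the non-singular spaces $U$ by
\[
G_M(U)=N_d\,|U|^{-d}\hom(M,U).
\]
The \emph{parameter} $t_U$ is $q^{-\dim U}$ in the symplectic case and $(-q)^{-\dim U}$ in the hermitian case. In the quadratic case it is $\eps(U)q^{-u}$ if $\dim U=2u$. If $\dim U=2u+1$, it is $\lambda(U)q^{-u}$ for odd $q$ and $q^{-u}$ for even $q$.
\end{definition}

A linear map $\F^d\to U$ is a morphism for exactly one form on $\F^d$. Therefore
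\begin{equation}\label{eq:avg}
\text{the average of $G_M$ over all forms $M$ on $\F^d$ is }1.
\end{equation}

\begin{lemma}\label{lem:G}
Let $M$ have dimension $d$ and rank $r$. In the symplectic and hermitian cases $G_M(U)=F_{d,r}(t_U)$. In the quadratic case $G_M(U)$ equals $G^0_M(t_U)$ if $\dim U$ is even and $G^1_M(t_U)$ if $\dim U$ is odd. Here $G^0_M$ and $G^1_M$ are the polynomials given by
\begin{align*}
(1+t)G^0_M(t)&=F_{d+1,2\lceil r/2\rceil}(t^2)+\eps(M)\,q^{d-r/2}\,t\,F_{d,r}(t^2),\\
G^1_M(t)&=F_{d,2\lfloor r/2\rfloor}(t^2)+\lambda(M)\,q^{d-(r+1)/2}\,t\,F_{d-1,r-1}(t^2),
\end{align*}
where a term with $\eps(M)=0$ or $\lambda(M)=0$ is omitted.
\end{lemma}
\begin{proof}
Let $U$ have $s$ non-zero singular vectors, and put $\kappa=N_1s/|U|$ and $t=t_U$. If $v$ is such a vector, then $U\cong H\perp U'$ with $U'\cong v^\perp/\langle v\rangle$. The usual point counts give the following values.
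\[
\begin{array}{l|ccc}
&\kappa&|U|^{-1}&t_{U'}\\\hline
\text{symplectic}&1-t&t&q^2t\\
\text{hermitian}&(1-t)(1+qt)&t^2&q^2t\\
\text{quadratic, $\dim U$ even}&(1-t)(1+qt)&t^2&qt\\
\text{quadratic, $\dim U$ odd}&1-t^2&t^2/q&qt
\end{array}
\]
There are $|U|/(|\F|N_1)$ singular vectors $w$ with $f(v,w)=1$. Choosing first the image of $H$ or of $Z_1$, we find
\[
\hom(M\perp H,U)=\frac{s|U|}{|\F|N_1}\hom(M,U'),\qquad \hom(M\perp Z_1,U)=\hom(M,U)+s|\F|^d\hom(M,U').
\]
Equivalently,
\begin{equation}\label{eq:Grec}
G_{M\perp H}(U)=\kappa\,G_M(U'),\qquad G_{M\perp Z_1}(U)=N_1|\F|^d|U|^{-1}G_M(U)+\kappa\,G_M(U'),
\end{equation}
where the terms with $U'$ vanish if $s=0$.

The asserted expressions satisfy the same recursions. In the symplectic and hermitian cases this is Lemma \ref{lem:rec}. In the quadratic case, with $\Gamma_M=(1+t)G_M^0$, the recursions read
\[
\Gamma_{M\perp H}(t)=(1-t^2)\Gamma_M(qt),\qquad\Gamma_{M\perp Z_1}(t)=q^{d+1}t^2\Gamma_M(t)+(1-t^2)\Gamma_M(qt).
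\]
For $G_M^1$ they are the same, with $q^d$ in place of $q^{d+1}$. Lemma \ref{lem:rec} verifies them separately for the even and the odd part in $t$.

It remains to treat $M=M_{\rm an}$. For $M=0$ we have $G_M=1$. For $\dim M=1$, counting the vectors of a given non-zero norm gives $1-t$ in the hermitian case, and $G^0_M=1-t$, $G_M^1=1+\lambda(M)t$ in the quadratic case. For the anisotropic quadratic plane we use \eqref{eq:avg}. The forms on $\F_q^2$ are as follows, and the first three rows are already proved.
\[
\begin{array}{l|c|c|c}
&\text{number}&G^0&G^1\\\hline
\text{rank }0&1&1+(q^2-1)t+q^2(q-1)t^2&1+(q-1)t^2\\
\text{rank }1&q^2-1&1-t&1+(q-1)t^2+\lambda qt\\
\text{hyperbolic}&q(q^2-1)/2&(1-t)(1+qt)&1-t^2\\
\text{anisotropic}&q(q-1)^2/2&(1-t)(1-qt)&1-t^2
\end{array}
\]
The terms with $\lambda$ cancel, and both weighted column sums equal $q^3$. So the last row is correct too.
\end{proof}

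Let $\mathcal G_d$ be the linear span of the functions $G_M$ with $\dim M=d$. The parameter takes infinitely many values, also for each parity of $\dim U$ in the quadratic case. So we may identify $g\in\mathcal G_d$ with a polynomial, or with a pair of polynomials $(g^0,g^1)$.

\begin{definition}\label{def:LW}
Let $W$ have dimension $d$ and rank $r$. In the symplectic and hermitian cases put $\Lambda_W=\Lambda_{d,r}$. In the quadratic case write, for $g\in\mathcal G_d$,
\[
(1+t)g^0(t)=A_0(t^2)+tA_1(t^2),\qquad g^1(t)=B_0(t^2)+tB_1(t^2).
\]
With $s$ running through the non-negative even integers, put
\[
\mathcal R_r(g)=(-1)^r\Big(\sum_{s\leq r}\Lambda_{d+1,s}(A_0)-\sum_{s<r}\Lambda_{d,s}(B_0)\Big),
\]
\[
\Lambda_W(g)=\begin{cases}
\frac12\mathcal R_r(g)+\frac12\eps(W)q^{r/2-d}\Lambda_{d,r}(A_1)&r\text{ even},\\
\frac12\mathcal R_r(g)+\frac12\lambda(W)q^{(r+1)/2-d}\Lambda_{d-1,r-1}(B_1)&r\text{ odd, }q\text{ odd},\\
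\mathcal R_r(g)&r\text{ odd, }q\text{ even}.
\end{cases}
\]
\end{definition}

\begin{corollary}\label{cor:dual}
Let $\dim M=\dim W=d$. Then $\Lambda_W(G_M)$ is $1$ if $M\cong W$ and $0$ otherwise. Moreover $|\Aut W|=|\GL_d(\F)|/(N_d\Lambda_W(1))$.
\end{corollary}
\begin{proof}
Only the quadratic case of the first claim needs comment. For $g=G_M$, the two sums in $\mathcal R_r$ are the indicators of $\operatorname{rank}M\leq r$ and $\operatorname{rank}M\leq r-1$, in this order for even $r$ and in the opposite order for odd $r$. So $\mathcal R_r(G_M)$ is the indicator of $\operatorname{rank}M=r$. The remaining term is this indicator times $\frac12\eps(W)\eps(M)$ or $\frac12\lambda(W)\lambda(M)$. For the second claim, \eqref{eq:avg} shows that $N_d\Lambda_W(1)$ is the number of forms on $\F^d$ isometric to $W$.
\end{proof}

For an arbitrary space $V$ we have $\hom(M,V)=|\rad V|^{\dim M}\hom(M,V/\rad V)$. So \eqref{eq:mob}, Lemma \ref{lem:G} and Corollary \ref{cor:dual} give all the numbers $\emb$, $|\Aut|$ and $\alpha$ that appear below.

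\subsection{Proof of the main results}

\begin{definition}
Let $P_a$ be an $i_a$-singular $j_a$-space for $1\leq a\leq m$. A \emph{gluing} of these spaces is a form on $P_1\oplus\dots\oplus P_m$ which restricts to the given form on each summand. Let $\nu(P_1,\dots,P_m;W)$ be the number of gluings isometric to $W$. Let $\tau(P_1,\dots,P_m;W)$ be the number of tuples $(\pi_1,\dots,\pi_m)$ of subspaces of $W$ such that $\pi_a\cong P_a$ and $\pi_1+\dots+\pi_m=W$.
\end{definition}

\begin{lemma}\label{lem:glue}
Let $d=j_1+\dots+j_m$. The average of $G_M$ over all gluings $M$ is $G_{P_1}\cdots G_{P_m}$. Hence, if $\dim W=d$,
\[
\nu(P_1,\dots,P_m;W)=\frac{N_d}{N_{j_1}\cdots N_{j_m}}\,\Lambda_W(G_{P_1}\cdots G_{P_m}).
\]
\end{lemma}
\begin{proof}
There are $N_d/\prod_aN_{j_a}$ gluings. A tuple of morphisms $P_a\to U$ is a morphism $M\to U$ for exactly one of them, so $\sum_M\hom(M,U)=\prod_a\hom(P_a,U)$. This is the first claim. Now apply Corollary \ref{cor:dual}.
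\end{proof}

\begin{theorem}\label{th:tuples}
For every $i$-singular space $W$,
\[
\tau(P_1,\dots,P_m;W)=\frac{|\Aut W|}{\prod_a|\Aut P_a|}\sum_{k_1,\dots,k_m}\Big(\prod_a\mu_{i_a,k_a}\Big)\gs{i+\ell}{\ell}{|\F|}\nu\big(P_1^{(k_1)},\dots,P_m^{(k_m)};W\perp Z_\ell\big),
\]
where the sum is over all $0\leq k_a\leq i_a$ for which $\ell=\sum_a(j_a-k_a)-\dim W$ is non-negative. In particular, if $d=\sum_aj_a=\dim W$, then
\[
\tau(P_1,\dots,P_m;W)=|\GL_d(\F)|\;\frac{\Lambda_W(G_{P_1}\cdots G_{P_m})}{\Lambda_W(1)}\;\prod_a\frac{\Lambda_{P_a}(1)}{|\GL_{j_a}(\F)|}.
\]
\end{theorem}
\begin{proof}
The number of tuples of embeddings $P_a\to W$ whose images span $W$ is $\tau\prod_a|\Aut P_a|$. Apply M\"obius inversion to each kernel, as in \eqref{eq:mob}. It remains to count the tuples of morphisms $P_a^{(k_a)}\to W$ whose images span $W$. Such a tuple is a gluing $M$ together with a surjective morphism $M\to W$. The kernel of this morphism is an $\ell$-subspace of $\rad M$, so $M\cong W\perp Z_\ell$. For such an $M$ there are $\gs{i+\ell}{\ell}{|\F|}$ possible kernels, and $|\Aut W|$ morphisms for each. The special case follows from Lemma \ref{lem:glue} and Corollary \ref{cor:dual}.
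\end{proof}

For $m=2$, the dimension of $W$ determines that of the intersection. We now prescribe the isometry class of the intersection as well.

\begin{definition}
Let $P,S,D,W$ be spaces with $w=\dim W=\dim P+\dim S-\dim D$. Let $\tau(P,S;D,W)$ be the number of pairs $(\pi,\sigma)$ of subspaces of $W$ with $\pi\cong P$, $\sigma\cong S$ and $\pi\cap\sigma\cong D$. Such a pair spans $W$. For $K\leq\Rad D$ and $L\leq\Rad P$, let $c_P(K,L)$ be the number of embeddings $\iota:D\to P$ with $\iota^{-1}(L)=K$.
\end{definition}

Let $\inj(K,L)=|L|^{\dim D-\dim K}\prod_{l=0}^{\dim K-1}(|L|-|\F|^l)$. This is the number of linear maps $D\to L$ that are injective on $K$.

\begin{lemma}\label{lem:c}
We have
\[
c_P(K,L)=\begin{cases}
\emb(D/K,P/L)\inj(K,L)&L\leq\rad P,\ K\leq\rad D,\\
0&L\leq\rad P,\ K\not\leq\rad D,\\
\emb(\overline D/K,\overline P/L)\inj(K\cap\rad D,L\cap\rad P)&L\not\leq\rad P.
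\end{cases}
\]
\end{lemma}
\begin{proof}
If $L\leq\rad P$, the vectors of $\iota^{-1}(L)$ are singular, which gives the second case. In the other two cases $\iota$ induces an embedding $D/K\to P/L$ or $\overline D/K\to\overline P/L$. Fix such an embedding and a linear lift $\iota_0:D\to P$ vanishing on $K$. All linear lifts are $\iota_0+Y$ with $Y:D\to L$, and a lift is injective if and only if $Y$ is injective on $K$.

In the first case every lift is a morphism. In the third case the condition is $Q_P\circ Y=Q_D-Q_P\circ\iota_0$. As in Lemma \ref{lem:orbit}, this determines $Y$ modulo $L\cap\rad P$ and leaves it otherwise free. Such a map $Y$ sends $K\cap\rad D$ into $L\cap\rad P$, and is non-zero on the other vectors of $K$. The count follows.
\end{proof}

\begin{theorem}\label{th:pairs}
For non-singular $U$ put
\[
n_P(K,U)=\sum_{L\leq\Rad P}c_P(K,L)\emb_L(P,U),\qquad
\Theta(U)=\frac{N_w}{|U|^{w}}\sum_{K}\frac{n_P(K,U)\,n_S(K,U)}{\emb_K(D,U)},
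\]
where the last sum is over all $K\leq\Rad D$ with $\emb_K(D,U)\neq0$. Then $\Theta\in\mathcal G_w$ and
\[
\tau(P,S;D,W)=\frac{|\Aut W|}{|\Aut P|\,|\Aut S|\,|\Aut D|}\,\Lambda_W(\Theta).
\]
\end{theorem}
\begin{proof}
Consider the triples $(\iota,\iota',M)$, where $\iota:D\to P$ and $\iota':D\to S$ are embeddings, and $M$ is a form on the $w$-space $(P\oplus S)/\{(\iota v,-\iota'v)\mid v\in D\}$ restricting to the given forms on $P$ and $S$. A triple together with an isometry $M\to W$ is the same as a pair $(\pi,\sigma)$ together with isometries $P\to\pi$, $S\to\sigma$ and $D\to\pi\cap\sigma$. By Corollary \ref{cor:dual}, it therefore suffices to show that $\Theta$ is the sum of $G_M$ over all triples.

The sum of $\hom(M,U)$ over all triples counts the quadruples $(\iota,\iota',\phi,\phi')$, where $\phi:P\to U$ and $\phi':S\to U$ are morphisms with $\phi\iota=\phi'\iota'$. Call this common composite $\psi$, and put $K=\psi^{-1}(\Rad U)$. There are $n_P(K,U)$ pairs $(\iota,\phi)$ with $(\phi\iota)^{-1}(\Rad U)=K$. By Lemma \ref{lem:orbit}, they are distributed equally over the $\emb_K(D,U)$ possible composites. The same holds for $S$. So each $K$ contributes $n_P(K,U)n_S(K,U)/\emb_K(D,U)$ quadruples.
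\end{proof}

By Lemmas \ref{lem:orbit}, \ref{lem:G} and \ref{lem:c}, each summand is an explicit rational function of $t_U$ when $\dim U$ is large. It depends only on the dimensions of the subspaces $K$ and $L$ involved and on whether they lie in $\rad$. The sums over subspaces are thus sums over dimensions, weighted by Gaussian coefficients.

\begin{corollary}\label{cor:gamma}
Let $V$ be non-degenerate and let $\pi\cong P$ be a subspace of $V$. The number of subspaces $\sigma\cong S$ of $V$ with $\pi\cap\sigma\cong D$ and $\pi+\sigma\cong W$ is
\[
\frac{\alpha(W,V)}{\alpha(P,V)}\,\tau(P,S;D,W).
\]
If only $\pi+\sigma\cong W$ is prescribed, the same holds with $\tau(P,S;W)$.
\end{corollary}
\begin{proof}
Any space $V$, degenerate or not, contains $\alpha(W,V)\tau$ pairs of the required kind. If $V$ is non-degenerate, then by Witt's theorem each $\pi\cong P$ occurs in equally many.
\end{proof}

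\begin{corollary}\label{cor:rho}
Let $V$ and $P_1,\dots,P_m$ be non-singular, with each $P_a$ embeddable in $V$. Among the tuples of subspaces $\pi_a\cong P_a$ of $V$, the proportion whose sum is direct and non-singular is
\[
\frac{\sum_W\Lambda_W(G_{P_1}\cdots G_{P_m})\,G_W(V)}{G_{P_1}(V)\cdots G_{P_m}(V)},
\]
where $W$ runs through the non-singular isometry classes of dimension $j_1+\dots+j_m$.
\end{corollary}
\begin{proof}
Every morphism from a non-singular space is an embedding. So a tuple of embeddings $P_a\to V$ has the required property exactly when the gluing it induces is non-singular. There are $\sum_W\nu(P_1,\dots,P_m;W)\hom(W,V)$ such tuples, out of $\prod_a\hom(P_a,V)$. Now use Lemma \ref{lem:glue}.
\end{proof}

\subsection{Complements of a fixed subspace}

For complements there is a shorter formula. Let $M^-$ denote $M$ with its form negated.

\begin{theorem}\label{th:compl}
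Let $\pi$ be a $j$-subspace of an arbitrary $(j+k)$-space $W$. Suppose that $\pi=\pi_0\perp\rad\pi$ with $\pi_0$ non-degenerate, and put $C=\pi^\perp/\rad\pi$. The number of complements of $\pi$ in $W$ isometric to a given $k$-space $S$ is $|\F|^{jk}\Lambda_S(g)$, where $g(U)=G_C(U\perp\pi_0^-)$.
\end{theorem}
\begin{proof}
Write $\pi_0^\perp=\rad\pi\oplus T$. Then $T_1=T\cap(\rad\pi)^\perp$ is isometric to $C$. The $|\F|^{jk}$ complements are the spaces $\sigma=\{v+Xv+Yv\mid v\in T\}$, where $X:T\to\pi_0$ and $Y:T\to\rad\pi$ are linear. Pulled back to $T$, the form of $\sigma$ is the sum of three forms: that of $T$, the pull-back under $X$ of that of $\pi_0$, and a form $f_Y$. The last is $f(v,Yv)$ in the quadratic case and $f(v,Yv')+f(Yv,v')$ otherwise.

The functionals $f(\cdot,v_0)$ with $v_0\in\rad\pi$ are exactly the functionals on $T$ vanishing on $T_1$. Hence the additive map $Y\mapsto f_Y$ is onto the group of the $N_k/N_{\dim T_1}$ forms on $T$ whose restriction to $T_1$ is zero.

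Fix $X$ and a linear map $\phi:T\to U$. If $(\phi,X)$ restricts to a morphism $T_1\to U\perp\pi_0^-$, then $\phi$ gives a morphism $\sigma\to U$ for a fraction $N_{\dim T_1}/N_k$ of all $Y$. Otherwise it does so for no $Y$. Averaging over $\phi$ and $X$ shows that the average of $G_\sigma(U)$ is $g(U)$. Now apply Corollary \ref{cor:dual}.
\end{proof}

\section{The symplectic and hermitian cases}\label{sec:sh}

\begin{corollary}\label{cor:sh}
Let $\pi$ be an $i$-singular $j$-subspace of a non-singular $(j+k)$-space. Put $(h,u)=\big((k-i)/2,\,q^{i-j}\big)$ in the symplectic case and $(h,u)=\big(k-i,\,(-q)^{i-j}\big)$ in the hermitian case. The number of complements of $\pi$ of rank $r$, with $r$ even in the symplectic case, is
\[
|\F|^{jk}\sum_{s=0}^h(-u)^sb^{\binom s2}\gs{h}{s}{b}\Lambda_{k,r}(z^s),
\]
where $\Lambda_{k,r}(z^s)$ is given by \eqref{eq:L1}.
\end{corollary}
\begin{proof}
In Theorem \ref{th:compl}, the space $C$ is non-singular of dimension $k-i$, and $U\perp\pi_0^-$ has parameter $ut_U$. So $g=(uz)_h$.
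\end{proof}

\begin{remark}
For $r=k$, \eqref{eq:L2} makes every term a product. This is the count of non-singular complements on which the two main theorems of \cite{dv1} rest. Corollary \ref{cor:rho} extends the proportions of \cite{dv1} to any number of subspaces. If $G_{P_a}=(z)_{n_a}$, $n=\sum_an_a$ and $d=\sum_aj_a$, the proportion is
\[
\frac{(t_V)_n}{\prod_a(t_V)_{n_a}}\;\Lambda_{d,d}\Big(\prod_a(z)_{n_a}\Big).
\]
\end{remark}

\section{The quadratic case}\label{sec:quad}

In this section $b=q^2$ and $x=q^{-1}$. We put $\xi_n=\prod_{l=1}^n(1-x^{2l-1})$ and $\omega_n=\prod_{l=1}^n(1-x^l)$, allowing $n=\infty$. If $M$ is non-degenerate of dimension $2h$, then Lemma \ref{lem:G} gives
\begin{equation}\label{eq:nd}
G_M^0(t)=\frac{1+\eps(M)q^ht}{1+t}\,(t^2)_h,\qquad G_M^1(t)=(t^2)_h .
\end{equation}
The same lemma shows that $\mathcal R_{2h}(g)=\Lambda_{2h,2h}(B_0)$ for all $g\in\mathcal G_{2h}$, since both sides detect rank $2h$. So for such an $M$,
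\begin{equation}\label{eq:Lnd}
\Lambda_M(g)=\tfrac12\Lambda_{2h,2h}\big(B_0+\eps(M)q^{-h}A_1\big).
\end{equation}

\subsection{The Anzahl numbers in every characteristic}

The \emph{type} of a quadratic space is the triple formed by its dimension, its rank and $\eps$. A type is a single isometry class, except that it consists of two classes when $q$ and the rank are both odd.

\begin{theorem}\label{th:charfree}
Let $V$ be non-degenerate of even dimension and let $\pi\leq V$. Consider the number of subspaces $\sigma$ of a given type for which $\pi+\sigma$ has a given type. For fixed types of $V$, $\pi$, $\sigma$ and $\pi+\sigma$, this number is one rational function of $q$, valid for even and odd $q$ alike.
\end{theorem}
\begin{proof}
For odd $q$, the space $V$ has a similarity with non-square multiplier. It preserves all types and interchanges the two classes in a type of odd rank. By Witt's theorem the number therefore depends only on the type of $\pi$, as it does for even $q$. So it equals $\sum\alpha(W,V)\tau(P,S;W)/\sum\alpha(P,V)$, where both sums run over the classes in the given types.

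By Corollary \ref{cor:dual}, $1/|\Aut P|$ is a fixed multiple of $\Lambda_P(1)$. The constant function $1$ has $B_1=0$. So the classes in a type of odd rank $r$ have equal values $\Lambda_P(1)$, with total $\mathcal R_r(1)$ for either parity of $q$. Summing over the classes of $P$ and $S$ in Theorem \ref{th:tuples} thus deletes the $\lambda$-terms of Lemma \ref{lem:G}, which leaves precisely the polynomials that occur for even $q$.

Their products again have $B_1=0$. If $W$ has odd rank and $q$ is odd, the factor $\frac12$ in $\Lambda_{W\perp Z_\ell}$ then cancels against the one in $1/|\Aut W|$. Finally, $\emb(W,V)$ and $\emb(P,V)$ are computed from $G^0$, which does not involve $\lambda$. Hence no ingredient depends on the parity of $q$.
\end{proof}

Rational functions that agree at all odd prime powers are equal. So the formulae of \cite{dv2} for even-dimensional $V$ hold for even $q$ as well. We derive directly the case in which $\sigma$ and the span are non-degenerate of even dimension.

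\begin{theorem}\label{th:single}
Let $q$ be any prime power, and let $W$ be non-degenerate of dimension $2j+2k$ with $k\geq1$ and $\eps(W)=\delta$. Let $\pi$ be an $i$-singular $2j$-subspace with $\eps(\pi)=\eps$. Put $h=k-\lceil i/2\rceil$ and $u=q^{\lceil i/2\rceil-j}$. For $\zeta=\pm1$, the number of non-degenerate complements $\sigma$ of $\pi$ with $\eps(\sigma)=\zeta$ is
\[
\frac{q^{4jk}}2\sum_{s=0}^h\gs{h}{s}{q^2}q^{s(2s-2k-1)}u^{2s}\,\xi_{k-s}\,\big(1+\zeta q^{-k}\beta_s\big).
\]
Here $\beta_s=1+\delta q^hu$ if $i$ is odd. If $i$ is even, then
\[
\beta_s=1+(\eta-1)\eps u+\frac{(q^{2s}-1)(1-\eps u)}{\eta+1},\qquad \eta=\delta\eps q^h.
\]
\end{theorem}
\begin{proof}
We apply Theorem \ref{th:compl}. By \eqref{eq:Lnd} and \eqref{eq:L2}, it suffices to show that $B_0(z)=(u^2z)_h$, and that the coefficient of $z^s$ in $A_1$ is $\beta_s$ times that in $B_0$.

Let $i$ be even. Then $C$ is non-degenerate of dimension $2h$ with $\eps(C)=\delta\eps$. The space $U\perp\pi_0^-$ has parameter $\eps ut_U$, up to an irrelevant sign when $q$ is even and $\dim U$ is odd. So \eqref{eq:nd} gives $B_0=(u^2z)_h$. If $h=0$, then $\eta=1$ and $A_1=1=\beta_0$. If $h\geq1$, then
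\[
(1+t)g^0=(1+t)(1-\eps ut)(1+\eta\eps ut)(bu^2t^2)_{h-1},\qquad A_1=\big(1+(\eta-1)\eps u-\eta u^2z\big)(bu^2z)_{h-1}.
\]
The coefficients of $z^s$ in $(bu^2z)_{h-1}$ and in $-u^2z(bu^2z)_{h-1}$ are $\frac{b^h-b^s}{b^h-1}$ and $\frac{b^s-1}{b^h-1}$ times that in $B_0$. Since $b^h=\eta^2$, they combine to give $\beta_s$.

Let $i$ be odd. By Theorem \ref{th:charfree} we may assume that $q$ is odd. Now $C$ is non-singular of dimension $2h+1$, and $\lambda(C)\lambda(\pi_0^-)=\delta$. If $\dim U$ is even, then $U\perp\pi_0^-$ has odd dimension and parameter $\lambda(\pi_0^-)ut_U$. So $g^0=(1+\delta q^hut)(u^2t^2)_h$, and $A_1=(1+\delta q^hu)(u^2z)_h$. If $\dim U$ is odd, then $U\perp\pi_0^-$ has even dimension and parameter $\pm ut_U/q$, with a sign independent of $U$. So $g^1=(1\mp ut/q)(u^2t^2)_h$, and $B_0=(u^2z)_h$.
\end{proof}

\subsection{The proportion of pairs with a non-degenerate direct sum}

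\begin{definition}
Let $j,k\geq1$ and $e\geq0$, and put $m=j+k$ and $n=m+e$. Let $V$ be non-singular of dimension $2n$ or $2n+1$, with $\eps=\eps(V)$. Consider the pairs of non-degenerate subspaces $\pi,\sigma$ of dimensions $2j,2k$ with $\eps(\pi)=\eps_1$ and $\eps(\sigma)=\eps_2$. We write $\rho$ for the proportion of these pairs whose sum is direct and non-degenerate.
\end{definition}

Put $p_{j,k}=\Lambda_{2m,2m}\big((z)_j(z)_k\big)$, allowing $j=0$ or $k=0$ here. By Lemma \ref{lem:glue}, this is the proportion of non-degenerate gluings of two non-degenerate symplectic spaces, so $p_{j,k}\leq1$. Equations \eqref{eq:L3} and \eqref{eq:L2} give
\begin{equation}\label{eq:p}
p_{j,k}=\Lambda_{2j,2j}\big((b^{-k}z)_j\big)=\sum_{s=0}^j\gs{j}{s}{x^2}x^{(2k+1)s}\,\xi_{j-s}.
\end{equation}

\begin{theorem}\label{th:rho}
Put $p=p_{j,k}$, $\theta=p_{j-1,k-1}/p$, and
\[
R=\prod_{l=1}^j\frac{1-x^{2e+2l}}{1-x^{2e+2k+2l}},\qquad K=\frac{(1-\eps_1x^j)(1-\eps_2x^k)}{(1+\eps\eps_1x^{k+e})(1+\eps\eps_2x^{j+e})}.
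\]
Then $\rho=Rp(1-\Delta)$, where $\Delta=0$ if $\dim V$ is odd, and otherwise
\[
\Delta=\eps_1\eps_2K\big(x^{m+2e}-\eps(1+\eps x^n)\,x^{2m-1+e}\,\theta\big).
\]
\end{theorem}
\begin{proof}
We apply Corollary \ref{cor:rho} with $g=G_\pi G_\sigma$. Put $a_1=\eps_1q^j$ and $a_2=\eps_2q^k$. By \eqref{eq:nd}, $B_0=(z)_j(z)_k$ and
\[
A_1=(z)_j(z)_k\,\frac{a_1+a_2-1-a_1a_2z}{1-z}=(a_1+a_2-1)B_0-(a_1-1)(a_2-1)\,z\,(z)_k(bz)_{j-1}.
\]
So $\Lambda_{2m,2m}(B_0)=p$, while \eqref{eq:L3} and \eqref{eq:p} give
\[
p'=\Lambda_{2m,2m}(A_1)=(a_1+a_2-1)p+(a_1-1)(a_2-1)x^{2m-1}p_{j-1,k-1}.
\]
Put $t=t_V$, so that $R=(t^2)_m/\big((t^2)_j(t^2)_k\big)$. By \eqref{eq:nd} and \eqref{eq:Lnd}, we have $\rho=Rp$ if $\dim V$ is odd. If $\dim V$ is even, then
\[
\rho=R\,\frac{(1+t)(p+tp')}{(1+a_1t)(1+a_2t)}=Rp\left(1-\frac{(a_1-1)(a_2-1)}{(1+a_1t)(1+a_2t)}\big(t^2-t(1+t)x^{2m-1}\theta\big)\right).
\]
Substituting $t=\eps x^n$ finishes the proof.
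\end{proof}

\begin{theorem}\label{th:bound}
\begin{enumerate}
\item If $\dim V>2j+2k$, then
\[
\rho>L_e:=\prod_{l\geq1}(1-q^{1-2l})(1-q^{-2e-2l}).
\]
For fixed $e$ we have $\rho\to L_e$ as $j,k\to\infty$.
\item If $\dim V=2j+2k$, then
\[
\rho\geq\frac{71}{252}\quad\text{for }q=2,\qquad\qquad\rho\geq1-\frac{q^2-3}{q(q-1)^2}\quad\text{for }q\geq3 .
\]
Equality holds exactly when $\eps=1$, $\eps_1=\eps_2=-1$, and $j=k=2$ (for $q=2$) or $j=k=1$ (for $q\geq3$).
\end{enumerate}
\end{theorem}
\begin{proof}
By symmetry assume $j\leq k$. We use the standard estimates $\xi_\infty>5/12$ and $\omega_\infty>1-x-x^2$, together with $\omega_\infty>0.288$ for $q=2$. Clearly $R>\prod_{l=1}^j(1-x^{2e+2l})$. The first two terms of \eqref{eq:p} give
\begin{equation}\label{eq:plow}
p\geq\xi_j\Big(1+\frac{x^{2k+1}}{1-x^{2j-1}}\Big)\geq\frac{\xi_j}{1-x^{2k+1}}>\frac{\xi_\infty}{(1-x^{2j+1})(1-x^{2k+1})}.
\end{equation}
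In particular $\theta<12/5$. If $j=1$, then $p=1-x+x^{2k+1}$ and $\theta=1/p\leq2$. If $j=k=1$ and $\dim V$ is even, then
\begin{equation}\label{eq:11}
p\Delta=\eps_1\eps_2Kx^{3+e}\big(x^{e-1}(1-x)-\eps\big).
\end{equation}

\emph{Part 1.} As $j,k\to\infty$ we have $R\to\prod_{l\geq1}(1-x^{2e+2l})$, $p\to\xi_\infty$ and $\Delta\to0$. This gives the limit. For the inequality it suffices to show that $p(1-\Delta)\geq\xi_\infty$. This is clear if $\Delta\leq0$, so assume $\Delta>0$. Then $\dim V$ is even and $e\geq1$. By \eqref{eq:plow} it is enough to prove
\begin{equation}\label{eq:goal}
\Delta\leq x^{2j+1}+x^{2k+1}-x^{2m+2}.
\end{equation}

If $j\geq2$, then $K\leq(10/7)^2$, and so
\[
\Delta\leq\Big(\frac{10}7\Big)^2\Big(\frac12+\frac{33}{32}\cdot\frac18\cdot\frac{12}5\Big)x^{m+1}<1.7\,x^{m+1}.
\]
The right side of \eqref{eq:goal} is at least $(2-x^{m+1})x^{m+1}$, which is larger.

Let $j=1$ and $k\geq2$. The right side of \eqref{eq:goal} is at least $x^3$. If $\eps=1$, the two terms of $\Delta$ have opposite signs and $K\leq20/7$, so $\Delta\leq\frac{20}7\max\{x^5,\frac{17}8x^6\}<x^3$. If $\eps=-1$, then $\Delta>0$ forces $\eps_1=\eps_2$, so $K\leq(1+x)(1+x^2)\leq\frac{15}8$. Hence $\Delta\leq\frac{15}8(x^5+2x^6)<x^3$.

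For $j=k=1$ we argue directly from \eqref{eq:11}. If $\eps=1$, then $\Delta>0$ forces $\eps_1\neq\eps_2$, so $K<1$ and $p\Delta<x^4$. If $\eps=-1$, it forces $\eps_1=\eps_2$, so $K\leq\big(\frac{1+x}{1+x^{1+e}}\big)^2$. Then $x^eK\leq\frac{25}{32}$ for $e=1$, and $x^eK\leq\frac9{16}$ for $e\geq2$. In both cases $p\Delta<x^3(2-x)$. Therefore $p(1-\Delta)>(1-x)(1-x^3)>\xi_\infty$.

\emph{Part 2.} Now $e=0$. Put
\[
\rho_0=1-\frac{q^2-3}{q(q-1)^2}=1-x-2x^2+\frac{2x^4}{(1-x)^2}.
\]
For $j=k=1$, equation \eqref{eq:11} gives
\[
(1+x^2)\rho=1-x+x^3-\eps_1\eps_2Kx^2(1-x-\eps x).
\]
If $\eps=-1$, the minimum occurs for $\eps_1=\eps_2$, where $K=1$, and equals $(1-x)(1-x^2)/(1+x^2)$. If $\eps=1$, the minimum occurs for $\eps_1=\eps_2=-1$, where $K=\big(\frac{1+x}{1-x}\big)^2$, and equals $\rho_0$. For $q=2$ these values are $3/10$ and $1/2$. For $q\geq3$ the second is strictly smaller, because $(1-2x)(1+x)^2>(1-x)^2$, and it is attained for no other choice of signs.

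Let $m\geq3$. Then $(1+x^m)x^{m-1}\theta<\frac98\cdot\frac14\cdot\frac{12}5<1$, so $\Delta>0$ only if $\eps_1=\eps_2$. Put $y_l=x^l(1+x^l)/(1-x^l)$, which decreases with $l$. We claim that $\Delta\leq y_jy_k$. For $\eps=1$ this follows from $\Delta\leq Kx^m$. For $\eps=-1$ and $\eps_1=\eps_2$ we have $K=1$ and
\[
\Delta\leq x^m\big(1+\tfrac{12}5x^{m-1}\big)\leq x^m(1+2x^j)(1+2x^k)\leq y_jy_k.
\]
Since $Rp>\omega_{2j}$, it follows that
\begin{equation}\label{eq:low}
\rho>\omega_{2j}(1-y_jy_k).
\end{equation}

For $q\geq3$ we have $y_jy_k\leq y_1y_2\leq\frac52x^3$ and $x(1-x-x^2)\leq\frac5{27}$. Hence
\[
\rho>(1-x-x^2)\big(1-\tfrac52x^3\big)>1-x-\tfrac32x^2\geq\rho_0.
\]

For $q=2$ we have $(y_1,y_2,y_3,y_4)=\big(\frac32,\frac5{12},\frac9{56},\frac{17}{240}\big)$. If $k\geq3$, the right side of \eqref{eq:low} exceeds $0.284$, $0.287$, $0.285$ and $0.286$ for $j=1$, $j=2$, $j=3$ and $j\geq4$ respectively. All these numbers exceed $71/252=0.2817\ldots$

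Only $(j,k)=(1,2)$ and $(2,2)$ remain. For $\eps=1$ the unique minimum is at $\eps_1=\eps_2=-1$, where $K$ is largest. For $\eps=-1$ the minimum is at $\eps_1=\eps_2$. Theorem \ref{th:rho} gives the following values.
\[
\begin{array}{c|ccc|cc}
(j,k)&R&p&p_{j-1,k-1}&\min\rho\ \ (\eps=1)&\min\rho\ \ (\eps=-1)\\\hline
(1,2)&16/21&17/32&1&2/7&1/3\\
(2,2)&256/357&469/1024&5/8&71/252&145/476
\end{array}
\]
The smallest is $71/252$.
\end{proof}

\begin{corollary}
For all $q$ and all dimensions, $\rho\geq1-\frac3{2q}$, and equality is attained for $q=3$. For $q=2$, the smallest constant $c$ such that $\rho\geq1-c/q$ always holds is $181/126$.
\end{corollary}
\begin{proof}
We have $L_e\geq L_0=\omega_\infty>1-x-x^2\geq1-\frac32x$, and $L_0>71/252$ for $q=2$. The inequality $\rho_0\geq1-\frac3{2q}$ is equivalent to $(q-3)^2\geq0$. Finally, $71/252=1-\frac12\cdot\frac{181}{126}$.
\end{proof}

\begin{remark}
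The corollary extends the bound of \cite{gim} to all dimensions of $V$, lowers the constants $3.125$ and $2.85$ of \cite{gnp2} to $3/2$, and gives the best possible answer to \cite[Problem 1.2]{gnp2}. For odd $q$, an exact expression for $\rho$ and lower bounds derived from it were obtained earlier in \cite{dv2}. By Corollary \ref{cor:rho}, $Rp$ is the corresponding proportion in a symplectic $2n$-space, computed in \cite{dv1}. So $L_e$ is the exact infimum in the symplectic case too.
\end{remark}

\end{document}
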